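\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Exact solvability conditions with gradient terms]{Necessary and sufficient conditions for the solvability of elliptic equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the equations $\Delta u=f(u)\pm g(|\nabla u|)$, with $f$ and $g$ continuous, increasing and zero at the origin, have positive solutions in $\R^N$. For each sign the answer is the divergence of a single integral. It follows that the Keller--Osserman condition on $f$ and the Osgood condition on $g$ do not suffice for the equation with the plus sign, even if $f$ and $g$ are convex. This answers a question of Felmer, Quaas and Sirakov in the negative. Both criteria come from a necessary and sufficient condition for $Q[u]=H(u,|\nabla u|)$, where $Q$ is a Pucci operator or a $\varphi$-Laplacian, and $H$ is any continuous function which is nondecreasing in $u$ and satisfies $H(u,0)>0$ for $u>0$.
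\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of positive entire solutions of
\begin{equation}\label{main}
Q[u]=H(u,|\nabla u|)\quad\text{in }\R^N,\quad N\ge2,
\end{equation}
where $Q$ is a second order elliptic operator and $H$ is continuous. The two basic examples are
\[
\Delta u=f(u)\pm g(|\nabla u|)\quad\text{in }\R^N, \tag{$P_\pm$}
\]
under the standing assumption
\begin{equation}\label{fg}
f,g\in C([0,\infty))\ \text{ are strictly increasing and }\ f(0)=g(0)=0.
\end{equation}
We write $F(t)=\int_0^tf$. We call an equation \emph{solvable} if it has a positive classical solution which tends to infinity as $|x|\to\infty$. We say it has the \emph{Liouville property} if every nonnegative subsolution in $\R^N$ vanishes identically. Subsolutions of $(P_\pm)$ are upper semicontinuous and are taken in the viscosity sense, with no condition at infinity.

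\medskip

The subject goes back to Keller \cite{Ke} and Osserman \cite{O}, who showed that $\Delta u=f(u)$ has a positive entire solution exactly when
\begin{equation}\label{KO}
\int_1^\infty\frac{dt}{\sqrt{F(t)}}=\infty.
\end{equation}
This theorem has been extended to quasilinear operators \cite{NU}, to degenerate fully nonlinear operators \cite{CLV1}, and recently to operators with unbounded coefficients \cite{SS}. Gradient terms arise in stochastic control, as in Lasry and Lions \cite{LL}, and explosive solutions of $(P_\pm)$ in bounded domains are studied in \cite{AGQ}. For entire solutions of quasilinear problems with gradient terms we refer to \cite{FS,FPR1,FPR2,Ko,MRS}. Capuzzo Dolcetta, Leoni and Vitolo \cite{CLV2} found necessary and sufficient conditions for right-hand sides $f(u)+b(u)|\nabla u|^q$, with $f$ and $b$ nondecreasing and $0<q\le2$. Ji, Jiang and Li \cite{JJL1,JJL2} have done the same for some Hessian type operators.

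The work closest to ours is that of Felmer, Quaas and Sirakov \cite{FQS}, where $g$ is an arbitrary increasing function. For each sign they give necessary conditions and sufficient conditions, with a gap between the two. To our knowledge these gaps have remained open. We close both, and then solve the same problem for \eqref{main} with no restriction on the dependence of $H$ on the gradient.

\medskip

Consider first $(P_+)$. It is shown in \cite[Theorem 1]{FQS} that \eqref{KO} and the Osgood condition
\begin{equation}\label{Os}
\int_1^\infty\frac{ds}{g(s)}=\infty
\end{equation}
are necessary for solvability. They are shown to be sufficient under an extra hypothesis, which keeps $g(A\sqrt{F(t)})/(A^2f(t))$ away from $1/2$ for large $A$ and $t$. That paper asks whether \eqref{KO} and \eqref{Os} are always sufficient. The exact condition turns out to be the following.

\begin{theorem}\label{Tplus}
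Assume \eqref{fg}. If
\begin{equation}\label{Cplus}
\int_1^\infty\min\left\{\frac1{g(s)},\frac{F^{-1}(s^2)}{s^2}\right\}ds=\infty,
\end{equation}
then $(P_+)$ is solvable. Otherwise it has the Liouville property.
\end{theorem}

Condition \eqref{KO} is equivalent to $\int_1^\infty F^{-1}(s^2)s^{-2}ds=\infty$, by Lemma \ref{Lfub} below. So \eqref{KO} and \eqref{Os} say that the two functions in \eqref{Cplus} are not integrable, while solvability requires that their minimum not be integrable. If one of the two functions is eventually below a multiple of the other, there is no difference. In general, however, $f$ and $g$ can take turns in driving the blow-up, and the question in \cite{FQS} has a negative answer.

\begin{theorem}\label{Tcounter}
In the following statements $f$ and $g$ satisfy \eqref{fg}.

{\rm(i)} There are convex $f$ and $g$ which satisfy \eqref{KO} and \eqref{Os}, and for which $(P_+)$ has the Liouville property.

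{\rm(ii)} Let $g$ satisfy \eqref{Os}. Then $(P_+)$ is solvable for every $f$ satisfying \eqref{KO} if and only if $\limsup_{s\to\infty}g(s)/s<\infty$.

{\rm(iii)} Let $f$ satisfy \eqref{KO}. Then $(P_+)$ is solvable for every $g$ satisfying \eqref{Os} if and only if $\limsup_{t\to\infty}f(t)/t<\infty$.
\end{theorem}

The ``if'' part of (ii) is in \cite[Remark 1]{FQS}. The converse shows that every superlinear $g$, for instance $g(s)=s\log(1+s)$, takes part in a counterexample.

\medskip

We pass to $(P_-)$. By \cite[Theorem 2]{FQS}, this equation is solvable if
\begin{equation}\label{old}
\int_1^\infty\frac{dt}{\sqrt{F(t)}}=\infty\qquad\text{or}\qquad\int_1^\infty\frac{dt}{g^{-1}(f(t))}=\infty
\end{equation}
(we set $g^{-1}(z)=\infty$ for $z\ge\sup g$). By the same theorem it has the Liouville property if $1/\Gamma^{-1}(F)$ is integrable at infinity, where $\Gamma(s)=\int_0^{2s}g+2Ns^2$. For $t>0$ let $\gamma(t)$ be the unique positive root of
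\begin{equation}\label{gamma}
\frac{\gamma^2}{t}+g(\gamma)=f(t).
\end{equation}

\begin{theorem}\label{Tminus}
Assume \eqref{fg}.

{\rm(i)} If
\begin{equation}\label{Cminus}
\int_1^\infty\frac{dt}{\gamma(t)}=\infty,
\end{equation}
then $(P_-)$ is solvable. Otherwise it has the Liouville property.

{\rm(ii)} Suppose that, for some $L>1$,
\[
\liminf_{t\to\infty}\frac{f(Lt)}{f(t)}>1\qquad\text{or}\qquad\liminf_{s\to\infty}\frac{g(Ls)}{g(s)}>1,
\]
as is the case when $f$ or $g$ is convex. Then \eqref{Cminus} is equivalent to \eqref{old}.

{\rm(iii)} There are $f$ and $g$ for which \eqref{Cminus} holds and \eqref{old} fails.
\end{theorem}

As an illustration, let $f(t)$ and $g(t)$ be comparable at infinity to $t^p(\log t)^\alpha$ and $t^q(\log t)^\beta$, with $p,q>0$. Then $(P_-)$ is solvable if and only if
\[
(p,\alpha)\le(1,2)\qquad\text{or}\qquad(p,\alpha)\le(q,\beta+q)
\]
in the lexicographic order. In particular there is no positive solution when $p=q=1$, $\beta>1$ and $\beta+1<\alpha<\beta+2$, the case singled out as open in \cite{FQS}.

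\medskip

We now come to the general equation \eqref{main}. We assume only that
\begin{equation}\label{H}
\begin{gathered}
H\in C([0,\infty)^2),\qquad H(t,0)>0\ \text{ for }t>0,\\
H(t,s)\ \text{ is nondecreasing in }t.
\end{gathered}
\end{equation}
The operator $Q$ is of one of two types, and to each we attach a function $\varphi$.

\smallskip
(a) $Q[u]=\M^\pm(D^2u)$ is a Pucci operator with constants $0<\lambda\le\Lambda$. Thus $\M^+(X)=\Lambda\sum e_i^+-\lambda\sum e_i^-$, where the $e_i$ are the eigenvalues of $X$, and $\M^-(X)=-\M^+(-X)$. This includes the Laplacian. Here we set $\varphi(s)=s$. Classical solutions are $C^2$, and subsolutions are meant in the viscosity sense.

\smallskip
(b) $Q[u]=\Delta_\varphi u=\operatorname{div}A(\nabla u)$, with $A(\xi)=\varphi(|\xi|)\xi/|\xi|$ and $A(0)=0$. We assume $\varphi\in C([0,\infty))\cap C^1((0,\infty))$, $\varphi(0)=0$ and $\varphi'>0$. This includes the $m$-Laplacian, for which $\varphi(s)=s^{m-1}$ with $m>1$, and the mean curvature operator. A solution is classical if $u$ and $A(\nabla u)$ are $C^1$. Subsolutions are $C^1$ functions satisfying the inequality in distributions.

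\smallskip
For $c,t>0$ let $S_c(t)\in(0,\infty]$ be the supremum of the numbers $p\ge0$ such that
\begin{equation}\label{Sc}
H(t,s)>c\varphi(s)\ \text{ for }0\le s\le p,\qquad\int_0^p\frac{s\varphi'(s)\,ds}{H(t,s)-c\varphi(s)}\le t.
\end{equation}
To interpret this, freeze the first argument of $H$ at $t$ and start the equation $(\varphi(u'))'+c\varphi(u')=H(t,u')$ from rest. Then $S_c(t)$ is the slope attained once $u$ has risen by $t$. With the convention $1/\infty=0$, our condition reads
\begin{equation}\label{C}
\int_1^\infty\frac{dt}{S_c(t)}=\infty\qquad\text{for every }c>0.
\end{equation}

\begin{theorem}\label{Tgen}
Assume \eqref{H} and let $Q$ be of type {\rm(a)} or {\rm(b)}.

{\rm(i)} If \eqref{C} holds, then \eqref{main} is solvable, by a radial function with any prescribed value $u(0)>0$. The same is true if $H$ is replaced in \eqref{main} by any continuous $H_0\le H$ such that $H_0(t,0)>0$ for $t>0$.

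{\rm(ii)} If \eqref{C} fails, then \eqref{main} has the Liouville property.
\end{theorem}

Condition \eqref{C} does not involve $N$, $\lambda$ or $\Lambda$. It takes a simpler form when $H$ is monotone in the gradient.

\begin{theorem}\label{Tmono}
Let $\varphi(s)=s^{m-1}$, $m>1$. Assume \eqref{H}, and assume that for each $t$ the function $H(t,\cdot)$ is nondecreasing or nonincreasing. Set
\[
V(s)=\inf\{t>0:\ tH(t,s)\ge s^m\},\qquad\inf\emptyset=\infty.
\]
Then \eqref{C} holds if and only if $\displaystyle\int_1^\infty\frac{V(s)}{s^2}\,ds=\infty$.
\end{theorem}

Theorems \ref{Tplus} and \ref{Tminus}\,(i) are deduced from these two results. They therefore hold for the Pucci operators as well, which sharpens Theorems 3 and 4 of \cite{FQS}. The same deduction works for the $m$-Laplacian: one replaces the integrand in \eqref{Cplus} by $s^{-2}\min\{s^m/g(s),F^{-1}(s^m)\}$, and $\gamma^2$ by $\gamma^m$ in \eqref{gamma}. Theorem \ref{Tmono} also applies to the nonlinearities $f(u)+b(u)|\nabla u|^q$ of \cite{CLV2}, for every $q>0$.

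\medskip

\noindent{\it Remark 1.} The proof of Theorem \ref{Tgen}\,(ii) applies to any operator $\mathcal F(x,D^2u)$ such that $\mathcal F(x,X)\le\Lambda\operatorname{tr}X$ for $X\ge0$, degenerate or not. On the other hand, solutions for $\M^-$ are subsolutions for every operator $\mathcal F\ge\M^-$. Thus, whenever the eigenvalues of $(a_{ij}(x))$ lie in $[\lambda,\Lambda]$, the inequality $\sum a_{ij}\partial_{ij}u\ge H(u,|\nabla u|)$ has a positive entire solution if and only if \eqref{C} holds with $\varphi(s)=s$.

\medskip

\noindent{\it Remark 2.} One cannot set $c=0$ in \eqref{C}. Let $Q=\Delta$ and $H=h(s)$, where $h>0$ satisfies $\int_0^\infty ds/h<\infty$ but has narrow dips which make $\inf h(s)/s=0$. Every solution of $u''=h(u')$ with $u'(0)=0$ blows up, and $1/S_0$ is integrable at infinity. Yet $S_c$ is bounded for each $c>0$, so $\Delta u=h(|\nabla u|)$ is solvable for all $N\ge2$.

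\medskip

\noindent{\it Remark 3.} The monotonicity in \eqref{H} cannot be dropped. The substitution $v=e^{-u}$ turns $\Delta u=e^{-u}+|\nabla u|^2$ into $-\Delta v=v^2$. For $N=5$ the function $u=\log(2+2|x|^2)$ is a positive subsolution. But there is no classical solution, because $-\Delta v=v^p$ has no positive entire solution for $1<p<\frac{N+2}{N-2}$, by \cite{GS}. For $N=6$ we get a positive solution $u$ from $v=600\,(25+|x|^2)^{-2}$. So both the dichotomy and the independence of the dimension are lost.

\medskip

Like \cite{Ke,O,FQS,CLV2}, we argue by comparison with radial functions. The integral in \eqref{Sc} is of the kind that appears in the Bernstein--Nagumo condition \cite{Na}. Our main observation is that, with $u$ frozen, this integral bounds the slope of a radial solution from above and from below, up to a dilation of the variable $t$. A second device is to truncate the radial equation so that the barrier itself, and not only its gradient, becomes infinite. This replaces the argument with conical test functions in \cite{FQS}.

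\section{Preliminaries}

We say that $u$ is \emph{admissible} on $[0,R)$ if $u\in C^1([0,R))$, $u(0)>0$, $u'(0)=0$, $u'>0$ on $(0,R)$, and $y:=\varphi(u')\in C^1([0,R))$. For such $u$ we set
\[
\cL u=y'+\frac{N-1}{r}\,y\quad(r>0),\qquad\cL u(0)=Ny'(0).
\]
Then $v(x)=u(|x|)$ and $A(\nabla v)=y(|x|)x/|x|$ are $C^1$ in the ball $B_R$, and $\Delta_\varphi v=\cL u$. If $\varphi(s)=s$, then $v\in C^2(B_R)$, and the eigenvalues of $D^2v$ are $u''$ and $u'/r$, the latter $N-1$ times.

We need only the following standard form of the comparison principle.

\begin{proposition}\label{Pcomp}
Assume \eqref{H}, and let $w\ge0$ be a subsolution of \eqref{main}. Let $u$ be admissible on $[0,R)$, with $R<\infty$ and $u(r)\to\infty$ as $r\to R$. If $v(x)=u(|x|)$ satisfies $Q[v]<H(v,|\nabla v|)$ in $B_R$, then $w\le v$ in $B_R$.
\end{proposition}

\begin{proof}
Otherwise $w-v$ attains a positive maximum $\mu$ in $B_R$. In case (a), at a maximum point we get $Q[v]\ge H(w,|\nabla v|)\ge H(v,|\nabla v|)$, a contradiction.

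In case (b), at each maximum point we have $\nabla w=\nabla v$ and $w>v$, hence $H(w,|\nabla w|)>Q[v]$. By continuity this inequality holds on the compact set $\{w-v\ge\mu-\varepsilon\}$ for some $\varepsilon>0$. Testing with $\eta=(w-v-\mu+\varepsilon)^+$ gives
\[
\int\big(A(\nabla w)-A(\nabla v)\big)\cdot\nabla\eta\le-\int\big(H(w,|\nabla w|)-Q[v]\big)\eta<0.
\]
The left-hand side is nonnegative since $A$ is monotone, and we again have a contradiction.
\end{proof}

All the radial functions we use will solve a Cauchy problem of the form
\begin{equation}\label{cauchy}
\left\{
\begin{aligned}
&y'=\Theta(D,u'),\qquad\text{where }\ y=\varphi(u'),\quad D=H_0(u,u')-\frac{N-1}{r}\,y,\\
&u(0)=a>0,\quad u'(0)=0.
\end{aligned}
\right.
\end{equation}
The proof of part (ii) below follows \cite[Lemma 2.1]{CLV2}.

\begin{proposition}\label{Pode}
Let $H_0\in C([0,\infty)^2)$ with $H_0(t,0)>0$ for $t>0$. Let $\Theta\in C(\R\times[0,\infty))$ be such that $\Theta(z,s)$ has the same sign as $z$, and $\Theta(z,s)=z$ for $0\le z\le H_0(a,0)$, $0\le s\le1$. Then \eqref{cauchy} has an admissible solution on an interval $[0,R)$, with $\cL u(0)=H_0(a,0)$ and the following properties.

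{\rm(i)} If $R<\infty$, then $u'$ is unbounded. If $R=\infty$, then $u(r)\to\infty$ as $r\to\infty$.

{\rm(ii)} If $H_0$ is nondecreasing in its first variable, then $y'\ge0$.
\end{proposition}

\begin{proof}
Let $h_0=H_0(a,0)$. Choose $\sigma,\delta\in(0,1]$ such that $0<H_0\le2h_0$ on $[a,a+\sigma]\times[0,\sigma]$ and $2h_0\delta\le\varphi(\sigma)$. For $y\in C([0,\delta])$ with $0\le y\le\varphi(\sigma)$ put
\[
u(r)=a+\int_0^r\varphi^{-1}(y),\qquad Ty(r)=r^{1-N}\int_0^r\rho^{N-1}H_0(u,u')\,d\rho .
\]
The map $T$ is continuous, and we have $0\le Ty\le\varphi(\sigma)$ and $|(Ty)'|\le2h_0$. By Schauder's theorem it has a fixed point $y$. This function is positive for $r>0$, and as $r\to0$ we have $y/r\to h_0/N$ and $y'=D\to h_0/N\in(0,h_0)$. Hence $u$ is admissible and solves \eqref{cauchy} near $0$.

For $r>0$, \eqref{cauchy} is a first order system for $(u,y)$ with continuous right-hand side in the open set $\{u>0,\ 0<y<\sup\varphi\}$. We extend the solution in this set to a maximal interval $(0,R)$.

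(i) Suppose that $R<\infty$ and $u'$ is bounded. Then $u$ and $y'$ are bounded near $R$, so $(u,y)$ has a limit $(u_*,y_*)$ with $y_*<\sup\varphi$. If $y_*=0$, then $D\to H_0(u_*,0)>0$, so $y'>0$ near $R$; this is impossible for a positive function which tends to zero. Thus $y_*>0$ and Peano's theorem extends the solution, a contradiction.

Suppose next that $R=\infty$ and $u$ has a finite limit $u_*$. Since $H_0(u_*,0)>0$, there are $\eta,r_0>0$ such that $D>0$, and hence $y'>0$, at each $r\ge r_0$ where $y\le\eta$. Then $y\ge\min\{\eta,y(r_0)\}$ on $[r_0,\infty)$, so $u$ is unbounded after all.

(ii) Suppose that $y'(r_2)<0$, and let $r_1\in(0,r_2]$ be the first point where $y=y(r_2)$. Then $y'(r_1)\ge0$, so $D(r_1)\ge0$. Since $u'(r_1)=u'(r_2)$ and $u(r_1)\le u(r_2)$, we get $D(r_2)\ge D(r_1)\ge0$. This contradicts $y'(r_2)<0$.
\end{proof}

We end this section with two elementary facts. Note that under \eqref{H} the numbers $p$ which satisfy \eqref{Sc} form an interval, and $S_c(t)$ is positive and nondecreasing in $t$. In particular the lower limit of integration in \eqref{C} can be replaced by any positive number.

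\begin{lemma}\label{Lscale}
Assume \eqref{H}. For every $\mu>0$, condition \eqref{C} holds for $\mu H$ if and only if it holds for $H$.
\end{lemma}

\begin{proof}
We may assume $\mu\ge1$. Indicating the nonlinearity by a superscript, we get from \eqref{Sc} and the monotonicity of $H$ that $S^H_c(t)\le S^{\mu H}_{\mu c}(t)\le S^H_c(\mu t)$.
\end{proof}

\begin{lemma}\label{Lfub}
Let $Y:(0,\infty)\to(0,\infty]$ be nondecreasing, and let $Y^{-1}(s)=\inf\{t>0:Y(t)>s\}$. Then $\int_1^\infty dt/Y(t)$ and $\int_1^\infty Y^{-1}(s)s^{-2}ds$ converge or diverge together.
\end{lemma}

\begin{proof}
The number $Y^{-1}(s)$ is the measure of $\{t>0:Y(t)\le s\}$. By Fubini's theorem the second integral equals $\int_0^\infty dt/\max\{1,Y(t)\}$.
\end{proof}

\section{Proof of the main theorems}

We start with the general theorem. Its existence part rests on an upper bound for the slope.

\begin{lemma}\label{Lupper}
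Assume \eqref{H}. Let $u$ be admissible on $[0,R)$, $R<\infty$, and suppose that $\cL u\le H(u,u')$ at each point of $(0,R)$ where $y'\ge0$. Then, with $c=(N-1)/R$,
\[
u'(r)\le S_c(u(r))\qquad\text{for }0<r<R.
\]
\end{lemma}

\begin{proof}
Fix $r$ and set $t=u(r)$, $p=u'(r)$. For $s\in(0,p]$ let $\rho_s\in(0,r]$ be the first point where $u'=s$. Then $y'(\rho_s)\ge0$, and therefore
\[
H(t,s)\ge H(u(\rho_s),s)\ge\frac{N-1}{\rho_s}\,\varphi(s)>c\varphi(s).
\]
As $H(t,0)>0$, the first condition in \eqref{Sc} is satisfied.

On $(0,\rho_p)$ we have $0<u'<p$ and $y'\le H(t,u')-cy$. Indeed, this follows from the hypothesis where $y'\ge0$, and from the positivity of the right-hand side where $y'<0$. The substitution $\varphi(s)=y(\rho)$ now gives
\[
\int_0^p\frac{s\varphi'(s)\,ds}{H(t,s)-c\varphi(s)}=\int_0^{\rho_p}\frac{u'y'}{H(t,u')-cy}\,d\rho\le\int_0^{\rho_p}u'\,d\rho\le t.
\]
Hence $p\le S_c(t)$.
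\end{proof}

\noindent{\bf Proof of Theorem \ref{Tgen}, Part (i).}
For admissible $u$, the equation $Q[v]=H_0(v,|\nabla v|)$ for $v=u(|x|)$ takes the form \eqref{cauchy} with $\Theta(z,s)=z^+-\kappa z^-$. In case (b) we have $\kappa=1$. For $\M^+$ we have $\kappa=\Lambda/\lambda$ after dividing $H_0$ and $H$ by $\Lambda$, and for $\M^-$ we have $\kappa=\lambda/\Lambda$ after dividing them by $\lambda$. By Lemma \ref{Lscale} these divisions do not affect \eqref{C}.

Let $u$ be the solution given by Proposition \ref{Pode}, and suppose that $R<\infty$. Wherever $y'\ge0$ we have $y'=D$, that is, $\cL u=H_0(u,u')\le H(u,u')$. Lemma \ref{Lupper} yields $u'\le S_c(u)$ with $c=(N-1)/R$, so
\[
\int_a^{u(r)}\frac{dt}{S_c(t)}\le r<R .
\]
By \eqref{C}, $u$ is bounded. Moreover $S_c$ is finite everywhere, since otherwise it would be infinite on a half-line and \eqref{C} would fail. Hence $u'\le S_c(\sup u)<\infty$, contrary to Proposition \ref{Pode}\,(i). Therefore $R=\infty$ and $u(r)\to\infty$. \hfill$\Box$

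\medskip

For the nonexistence part we build an explosive barrier, using the corresponding lower bound for the slope.

\begin{lemma}\label{Lbarrier}
Assume that \eqref{H} holds and \eqref{C} fails. For every $a>0$ there are $R<\infty$ and an admissible function $u$ on $[0,R)$ such that $u(0)=a$, $u(r)\to\infty$ as $r\to R$, and
\[
y'\ge0,\qquad0<\cL u\le H(u,u')\qquad\text{on }[0,R).
\]
\end{lemma}

\begin{proof}
Fix $c>0$ such that $\int_1^\infty dt/S_c<\infty$. Take a continuous function $K>0$ on $[0,\infty)$ with $K\ge H(a,0)$ on $[0,1]$ and $K(s)=s^2\varphi'(s)$ for $s\ge2$. Then there is a constant $C_0\ge0$ such that
\begin{equation}\label{Klog}
\int_0^p\frac{s\varphi'(s)}{K(s)}\,ds\le C_0+\log^+p\qquad\text{for all }p>0.
\end{equation}
Let $u$ be given by Proposition \ref{Pode} with $H_0=H$ and $\Theta(z,s)=\min\{z,K(s)\}$. Then $0\le y'\le D$, which gives $0<\cL u\le H(u,u')$.

We claim that $R<\infty$. If not, $u$ is an increasing bijection from $[0,\infty)$ onto $[a,\infty)$. Let $\rho$ be its inverse and $p(t)=u'(\rho(t))$, so that $\rho'=1/p$. Take $t>\max\{a,C_0\}$ so large that $\rho(t)\ge(N-1)/c$, and suppose that $p(3t)<S_c(t)$. On the interval $[\rho(t),\rho(3t)]$ we have $u\ge t$ and $u'\le p(3t)$, hence
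\[
y'\ge\min\{H(t,u')-c\varphi(u'),\,K(u')\}>0.
\]
It follows that on this interval
\[
u'\le\frac{u'y'}{H(t,u')-c\varphi(u')}+\frac{u'y'}{K(u')}.
\]
We integrate, and use \eqref{Sc} and \eqref{Klog}, to get
\[
2t\le t+C_0+\log^+p(3t),
\]
that is, $p(3t)\ge e^{t-C_0}$. We have thus shown that for all large $t$
\[
p(3t)\ge\min\{S_c(t),\,e^{t-C_0}\}.
\]
So $\rho'=1/p$ is integrable at infinity and $\rho$ is bounded. This contradiction proves the claim.

By Proposition \ref{Pode}, $u'(r)\to\infty$ as $r\to R$. Where $u'\ge2$ we have $\varphi'(u')u''=y'\le(u')^2\varphi'(u')$, that is, $(\log u')'\le u'$. Hence $u-\log u'$ is nondecreasing near $R$, and $u(r)\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Tgen}, Part (ii).}
Let $\theta=1/(2\Lambda)$ in case (a) and $\theta=1/2$ in case (b). By Lemma \ref{Lscale}, condition \eqref{C} fails for $\theta H$. Given $a>0$, apply Lemma \ref{Lbarrier} to $\theta H$ and set $v(x)=u(|x|)$. In case (a) we have $D^2v\ge0$, so $Q[v]\le\Lambda\Delta v=\Lambda\cL u$. In case (b) we have $Q[v]=\cL u$. In both cases $H(v,|\nabla v|)>0$ and
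\[
Q[v]\le\tfrac12H(v,|\nabla v|)<H(v,|\nabla v|)\qquad\text{in }B_R.
\]
If $w\ge0$ is a subsolution of \eqref{main}, Proposition \ref{Pcomp} gives $w(0)\le a$. Since $a>0$ is arbitrary and the barrier can be centered at any point, $w\equiv0$. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{Tmono}.}
For $s,t>0$ we have $V(s)\le t$ if and only if $tH(t,s)\ge s^m$. In particular $V$ is measurable. If $V(s)$ is finite, then it is positive and
\begin{equation}\label{V}
H(t,s)\ge H(V(s),s)=\frac{s^m}{V(s)}\qquad\text{for }t\ge V(s).
\end{equation}
Set $\nu=(m-1)/m$, so that $\int_0^s\sigma\varphi'(\sigma)\,d\sigma=\nu s^m$.

Suppose first that $\int_1^\infty dt/S_c<\infty$ for some $c>0$. Let $s,t>0$ be such that $S_c(t)>2s$. On one of the intervals $[0,s]$ and $[s,2s]$ we have $0<H(t,\cdot)\le H(t,s)$, and the integral of $\sigma\varphi'(\sigma)$ over either interval is at least $\nu s^m$. So \eqref{Sc} gives $tH(t,s)\ge\nu s^m$. As $\nu<1$ and $H$ is nondecreasing in $t$, this implies $V(s)\le t/\nu$. Hence $\nu V(s)\le S_c^{-1}(2s)$, and $\int_1^\infty V(s)s^{-2}ds<\infty$ by Lemma \ref{Lfub}.

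Conversely, suppose that
\[
\int_1^\infty\frac{V(s)}{s^2}\,ds=\int_1^2\sum_{k\ge0}\frac{V(2^k\sigma)}{2^k\sigma}\,\frac{d\sigma}{\sigma}<\infty.
\]
Choose $\sigma\in[1,2]$ for which the series converges, and put
\[
s_k=2^k\sigma,\qquad W_k=V(s_k)+V(s_{k+1}),\qquad B=\sum_{k\ge0}\frac{W_k}{s_k}<\infty.
\]
On an interval, a monotone function is bounded below by the smaller of its values at the endpoints. Thus \eqref{V} gives
\begin{align*}
H(t,s)&\ge\frac{s_k^m}{W_k}\ge\frac{2^{1-m}}{B}\,\varphi(s)&&\text{for }t\ge W_k,\ s\in[s_k,s_{k+1}],\\
H(t,s)&\ge\delta:=\min\Big\{H(W_0,0),\frac{s_0^m}{W_0}\Big\}>0&&\text{for }t\ge W_0,\ s\in[0,s_0].
\end{align*}
Take $c=\frac12\min\{2^{1-m}/B,\ \delta/\varphi(s_0)\}$. Then $H-c\varphi\ge H/2>0$ in all these ranges. Consequently, if $t\ge\max_{j\le k}W_j$,
\[
\int_0^{s_{k+1}}\frac{s\varphi'(s)\,ds}{H(t,s)-c\varphi(s)}\le\frac{2s_0^m}{\delta}+2^{m+1}\sum_{j=0}^kW_j=:T_k.
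\]
Since $T_k\ge\max_{j\le k}W_j$, it follows that $S_c(t)\ge s_{k+1}$ for $t\ge T_k$. In particular $S_c=\infty$ beyond $\sup_kT_k$, should this supremum be finite. Therefore
\[
\int_{T_0}^\infty\frac{dt}{S_c(t)}\le\sum_{k\ge0}\frac{T_{k+1}-T_k}{s_{k+1}}\le2^{m+1}B<\infty,
\]
and \eqref{C} fails. \hfill$\Box$

\medskip

In the rest of the paper $m=2$ and $H(t,s)=f(t)\pm g(s)$. By \eqref{fg}, both Theorem \ref{Tgen} and Theorem \ref{Tmono} apply.

\medskip

\noindent{\bf Proof of Theorem \ref{Tplus}.}
Here $V=V(s)$ is finite and solves $Vf(V)+Vg(s)=s^2$. As $F(V)\le Vf(V)$, we get $V\le s^2/g(s)$ and $V\le F^{-1}(s^2)$. On the other hand, either $Vg(s)\ge s^2/2$ or $Vf(V)\ge s^2/2$, and in the second case $F(3V)\ge2Vf(V)\ge s^2$. Thus
\[
V(s)\le\min\Big\{\frac{s^2}{g(s)},\,F^{-1}(s^2)\Big\}\le3V(s),
\]
and \eqref{Cplus} is equivalent to \eqref{C}. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{Tcounter}.}
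Let $h(s)=s^2/F^{-1}(s^2)$. This function is nondecreasing, because $F(t)/t$ is. By Lemma \ref{Lfub} with $Y=\sqrt F$, condition \eqref{KO} means $\int_1^\infty ds/h=\infty$, while \eqref{Cplus} means $\int_1^\infty\min\{1/g,1/h\}\,ds=\infty$. In each counterexample we shall cover a half-line by intervals $[\tau_{n-1},\sigma_n]$ and $[\sigma_n,\tau_n]$. One of the functions $1/g$, $1/h$ will be integrable on the union of the first family, and the other on the union of the second.

\smallskip
{\it Part }(i). Let
\[
g(s)=\int_0^s\log(e+\sigma)\log\log(e^e+\sigma)\,d\sigma .
\]
This function is convex and comparable to $s\log s\log\log s$ at infinity, so \eqref{Os} holds. Put $t_0=0$ and, for $n\ge1$, $L_n=e^{n^2}$ and $t_n=e^{L_n}$. Let $f$ be the convex function with $f(0)=0$ and $f'=L_n^2$ on $(t_{n-1},t_n)$. We have $F(t)\le L_n^2t^2$ on $[0,t_n]$, so for $n\ge2$
\[
\int_{t_{n-1}}^{t_n}\frac{dt}{\sqrt{F(t)}}\ge\frac{L_n-L_{n-1}}{L_n}\ge\frac12,
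\]
and \eqref{KO} holds. Also $F(t)\ge L_n^2(t-t_{n-1})^2/2$ for $t\ge t_{n-1}$, whence $F^{-1}(s^2)\le t_{n-1}+\sqrt2\,s/L_n$ for all $s$. Let $\sigma_n=\exp(L_n/n^2)$ and $\tau_n=t_n^2$. Then $\tau_{n-1}<\sigma_n<\tau_n$ for $n\ge2$, and
\begin{gather*}
\int_{\tau_{n-1}}^{\sigma_n}\frac{ds}{h(s)}\le\frac{t_{n-1}}{\tau_{n-1}}+\frac{\sqrt2\log\sigma_n}{L_n}=\frac1{t_{n-1}}+\frac{\sqrt2}{n^2},\\
\int_{\sigma_n}^{\tau_n}\frac{ds}{g(s)}\le C\,\frac{\log\log\tau_n-\log\log\sigma_n}{\log\log\sigma_n}=C\,\frac{\log(2n^2)}{n^2-2\log n}.
\end{gather*}
Both bounds are summable in $n$. Hence \eqref{Cplus} fails, and Theorem \ref{Tplus} gives the Liouville property.

\smallskip
{\it Parts }(ii) {\it and }(iii), {\it sufficiency.} Let $k>0$ be nondecreasing with $\int_1^\infty ds/k=\infty$. Then $\int_1^\infty\min\{1/s,1/k(s)\}\,ds=\infty$. This is clear if $k(s)\ge s$ for all large $s$. Otherwise there are arbitrarily large $\sigma$ with $k(\sigma)\le\sigma$, and each interval $[\sigma/2,\sigma]$ contributes at least $1/2$.

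If $g(s)=O(s)$ and \eqref{KO} holds, we apply this with $k=h$ and obtain \eqref{Cplus}. If $f(t)=O(t)$ and \eqref{Os} holds, then $F(t)=O(t^2)$ and $h(s)=O(s)$, and we apply it with $k=g$.

\smallskip
{\it Parts }(ii) {\it and }(iii), {\it necessity.} Suppose the $\limsup$ in the statement is infinite. Let $k=g$ in (ii) and $k=h$ in (iii). Then $\limsup_{s\to\infty}k(s)/s=\infty$. In (iii) this is because $F(2t)\ge tf(t)$, so that $h(s)/s\ge\frac12\sqrt{f(t)/t}$ at $s=\sqrt{F(2t)}$. Choose $\sigma_n\ge1$, $n\ge1$, such that
\[
k(\sigma_n)\ge8^n\sigma_n,\qquad\sigma_{n+1}>4^n\sigma_n,
\]
and put $t_n=2^n\sigma_n$, $\tau_n=4^n\sigma_n$. Then $t_{n+1}>8t_n$, $\tau_n<\sigma_{n+1}$, and
\begin{equation}\label{kint}
\int_{\sigma_n}^{\tau_n}\frac{ds}{k(s)}\le\frac{\tau_n}{k(\sigma_n)}\le2^{-n}.
\end{equation}
Let $\psi$ be the piecewise linear function which interpolates the values
\[
\psi(0)=0,\qquad\psi(t_{n-1})=t_n,\qquad\psi(t_n/2)=2t_n\qquad(n\ge2).
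\]
It is strictly increasing. On $[t_n/4,t_n/2]$ it is at most $2t_n$, and its primitive is at most $t_n^2$. So $g=\psi$ satisfies \eqref{Os}, and $f=\psi$ satisfies \eqref{KO}.

In (ii) we take $f=\psi$. Since $f\ge t_n$ on $[t_{n-1},\infty)$, we have $F^{-1}(s^2)\le t_{n-1}+s^2/t_n$, and so
\[
\int_{\tau_{n-1}}^{\sigma_n}\frac{ds}{h(s)}\le\frac{t_{n-1}}{\tau_{n-1}}+\frac{\sigma_n}{t_n}=3\cdot2^{-n}.
\]
In (iii) we take $g=\psi$, and get $\int_{\tau_{n-1}}^{\sigma_n}ds/g\le\sigma_n/t_n=2^{-n}$. Together with \eqref{kint}, this shows that \eqref{Cplus} fails in both cases. \hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{Tminus}.}
(i) The function $\gamma$ is strictly increasing, and the inequality $t(f(t)-g(s))\ge s^2$ is equivalent to $s\le\gamma(t)$. So $V=\gamma^{-1}$ in the notation of Lemma \ref{Lfub}. That lemma and Theorem \ref{Tmono} show that \eqref{Cminus} is equivalent to \eqref{C}.

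(ii) Each term on the left-hand side of \eqref{gamma} is at most $f(t)$, and one of them is at least $f(t)/2$. Hence
\[
\min\Big\{\sqrt{tf(t)/2},\ g^{-1}\big(f(t)/2\big)\Big\}\le\gamma(t)\le\min\Big\{\sqrt{tf(t)},\ g^{-1}\big(f(t)\big)\Big\}.
\]
Since $F(t)\le tf(t)\le F(2t)$, we see that \eqref{old} implies \eqref{Cminus}. Conversely, suppose that \eqref{Cminus} holds and \eqref{KO} fails. Then $f$ is unbounded and $\int_1^\infty dt/g^{-1}(f(t)/2)=\infty$. Replacing $L$ by one of its powers, we may assume that $f(Lt)\ge2f(t)$ for all large $t$, or that $g(Ls)\ge2g(s)$ for all large $s$. For large $t$ we then have, respectively,
\[
g^{-1}(f(t))\le g^{-1}\big(f(Lt)/2\big)\qquad\text{or}\qquad g^{-1}(f(t))\le L\,g^{-1}\big(f(t)/2\big).
\]
Either way the second integral in \eqref{old} diverges.

(iii) Let $a_1=2$ and $a_{n+1}=2a_n^4$. Let $f$ be the piecewise linear function which interpolates the values
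\[
f(0)=0,\qquad f(a_n)=a_{n+1}^2,\qquad f(a_n^4)=a_{n+1}^2+1\qquad(n\ge1),
\]
and let $g(s)=f(\sqrt s)$. Then \eqref{fg} holds, $f(t)\ge t^2$ for $t\ge2$, and $g^{-1}(f(t))=t^2$. So \eqref{old} fails. On the other hand $1+g(a_n^2)=f(a_n^4)$, which means that $\gamma(a_n^4)=a_n^2$. Therefore
\[
\int_1^{a_n^4}\frac{dt}{\gamma(t)}\ge\frac{a_n^4-1}{a_n^2}\to\infty,
\]
and \eqref{Cminus} holds. \hfill$\Box$

\end{document}
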